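\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\sA}{\mathscr A}\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}\newcommand{\sR}{\mathscr R}
\newcommand{\sU}{\mathscr U}\newcommand{\sV}{\mathscr V}
\newcommand{\sX}{\mathscr X}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}

\title{\bf A Complete Intersection Theorem for Bounded Multisets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the $k$-multisets of $\{1,\dots,n\}$ whose multiplicities are at most $m$. Liao, Lv, Cao and Lu proved that a star is a largest intersecting family of such multisets when $n\ge k+\lceil k/m\rceil$. We solve the $t$-intersection problem in the same range for every $t$: the maximum size is attained by one of the families $\{A:|A\cap[t+2r]|\ge t+r\}$. For $m=\infty$ this extends the theorem of F\"uredi, Gerbner and Vizer from $n\ge 2k-t$ to $n\ge k+1$. For fixed $t$ and $2\le m<\infty$ and large $k$, the conclusion fails at $n=k+\lceil k/m\rceil-t$. The proof combines the methods of Ahlswede and Khachatrian with new inequalities for the numbers of compositions with bounded parts.
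\end{abstract}

\section{Introduction}

\subsection{Notations}

Let $k,n,t$ be positive integers with $t\le k$, and let $m$ be a positive integer or $\infty$. Write $[n]=\{1,\dots,n\}$ and $q=\lceil k/m\rceil$, with $q=1$ if $m=\infty$. A \emph{multiset} $A$ of $[n]_m$ is given by multiplicities $A_1,\dots,A_n$ with $0\le A_i\le m$. Its size is $|A|=\sum_iA_i$, and its \emph{support} is $\{i:A_i>0\}$. Intersections and unions are coordinatewise minima and maxima, and sets are multisets with multiplicities at most $1$. The multisets of size $k$ form the family $\binom{[n]_m}{k}$.

A family is \emph{$t$-intersecting} if $|A\cap B|\ge t$ for all its members $A,B$. The basic examples are the \emph{Frankl families}
\[
\sF^{(m)}_{r,t}=\Big\{A\in\tbinom{[n]_m}{k}:|A\cap[t+2r]|\ge t+r\Big\},\qquad 0\le r\le\frac{n-t}2 .
\]
For finite $m$, let $C_{k,\ell}$ be the coefficient of $x^k$ in $(x+\dots+x^m)^\ell$. It counts the compositions of $k$ into $\ell$ parts from $[m]$, and hence the $k$-multisets with a given support of size $\ell$.

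\subsection{Background}

\subsubsection{Sets}

Erd\H{o}s, Ko and Rado \cite{EKR} showed that $\sF^{(1)}_{0,1}$ is a largest intersecting family when $n\ge2k$. The answer for all $t$ is the Complete Intersection Theorem.

\begin{thm}[Ahlswede and Khachatrian \cite{AK97}]\label{AK}
Let $n>2k-t$. The maximum size $AK(n,k,t)$ of a $t$-intersecting subfamily of $\binom{[n]}{k}$ equals $|\sF^{(1)}_{r,t}|$, where
\[
(k-t+1)\Big(2+\frac{t-1}{r+1}\Big)\le n\le(k-t+1)\Big(2+\frac{t-1}{r}\Big)
\]
and the upper bound is omitted for $r=0$.
\end{thm}

Versions in which a set is weighted according to its size were studied in \cite{ABEK,BE00,Fi}. Recently Gu and Wu \cite{GW} proved the conjecture of \cite{ABEK} on sets of size at most $k$, where $2k<n+t$.

\subsubsection{Unbounded multisets}

Meagher and Purdy \cite{MP11} settled the case $m=\infty$, $t=1$. For general $t$ the following is known.

\begin{thm}[F\"uredi, Gerbner and Vizer \cite{FGV}]\label{FGV}
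If $n\ge2k-t$, the maximum size of a $t$-intersecting subfamily of $\binom{[n]_\infty}{k}$ is $AK(n+k-1,k,t)$.
\end{thm}

The extremal families were described in \cite{MP16}. The authors of \cite{FGV} remark that they know no nontrivial bound for $n<2k-t$. In that range, Kova\v{c}evi\'c \cite{Ko} has treated a problem on four symbols through an isodiametric theorem for the lattice $A_3$.

\subsubsection{Bounded multisets}

\begin{thm}[Liao, Lv, Cao and Lu \cite{LLCL}]\label{LLCL}
Let $k\ge2$ and $n\ge k+q$. Every intersecting subfamily of $\binom{[n]_m}{k}$ has at most $|\sF^{(m)}_{0,1}|$ members.
\end{thm}

These authors also studied the case of equality, and later proved a Hilton--Milner theorem in the same range \cite{LLCL2}. Bounded multisets appear earlier as levels of a product of chains, in work of Engel and Frankl \cite{EF} and of Bey and Engel \cite{BE99}. There the supports are required to be $t$-intersecting, and \cite{BE99} finds the maximum asymptotically when $k$ is proportional to $n$. For $t=1$ the two requirements agree, and the profile polytope of Erd\H{o}s, Frankl and Katona \cite{EFK} reduces the problem, for any $n$, to comparing an explicit list of families. The main difficulty is therefore $t\ge2$.

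\subsection{Main result}

We extend the bound of Theorem \ref{LLCL} to all $t$, with the same hypothesis on $n$.

\begin{thm}\label{main}
Let $1\le t\le k$, $1\le m\le\infty$ and $n\ge k+q$. If $\sA\subseteq\binom{[n]_m}{k}$ is $t$-intersecting, then
\[
|\sA|\le\max_{0\le r\le(n-t)/2}\big|\sF^{(m)}_{r,t}\big| .
\]
\end{thm}

The bound is attained. Since the supports in a Frankl family are $t$-intersecting, the theorem also solves the problem of \cite{BE99} exactly in this range. For $m=\infty$ it improves Theorem \ref{FGV}.

\begin{cor}\label{cor}
If $n\ge k+1$, the maximum size of a $t$-intersecting subfamily of $\binom{[n]_\infty}{k}$ is $AK(n+k-1,k,t)$.
\end{cor}

Theorem \ref{main} does not extend to all $n$. For fixed $t$ and $2\le m<\infty$ and large $k$, it fails at $n=k+q-t$ (Remark \ref{sharp}). Thus $k+q$ is the best threshold that is independent of $t$. We do not decide the $t-1$ values of $n$ in between, and we do not classify the extremal families for $t\ge2$.

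The proof uses the compression of \cite{FGV} and the generating set and pushing--pulling methods of Ahlswede and Khachatrian \cite{AK97,AK99}. In the last step we use a spare coordinate, as Filmus does in \cite{Fi}. Two new difficulties arise when $n<2k-t$. Compression no longer makes the supports $t$-intersecting, and the weights $C_{k,\ell}$ can violate the inequality on which the generating set method rests. Section \ref{pre} proves the properties of $C_{k,\ell}$ that overcome these difficulties. Section \ref{proof} proves Theorem \ref{main}.

\section{Preliminaries}\label{pre}

In this section $2\le m<\infty$, and compositions have parts in $[m]$ unless stated otherwise. Put
\[
\lambda=\frac km,\qquad\kappa=\frac{2k}{m+1},\qquad w_\ell=C_{k,\ell},\qquad\rho_\ell=\frac{w_{\ell+1}}{w_\ell}\quad(q\le\ell\le k).
\]
Then $\lambda<\kappa<(k+\lambda)/2$, and $w_\ell>0$ exactly when $q\le\ell\le k$. We use freely that a product of polynomials of the form $1+x+\dots+x^c$ has a symmetric, log-concave coefficient sequence without internal zeros. In particular $C_{k,\ell}$ is symmetric and log-concave in $k$. The last assertion of our first lemma is also proved in \cite{LLCL}, by another method.

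\begin{lem}\label{pieces}
The polynomial $P_k=\sum_\ell C_{k,\ell}x^\ell$ is a sum of terms $x^i(1+x)^j$ with $i\ge q$ and $2i+j\le k+q$. Hence $w_a\ge w_b$ whenever $a\le b$ and $a+b\ge k+q$.
\end{lem}

\begin{proof}
If $k\le m$, then $P_k=x(1+x)^{k-1}$. If $k>m$, either $m$ is a partial sum of the composition, or it lies between consecutive partial sums $u<m<u'$. With $P_0=1$ this gives
\[
P_k=x(1+x)^{m-1}P_{k-m}+\sum_{1\le u<m<u'\le\min\{u+m,k\}}x^2(1+x)^{u-1}P_{k-u'} .
\]
By induction, $2i+j$ is at most $(m+1)+(k-m+q-1)$ or $(u+3)+(k-u'+q-1)$, and so at most $k+q$. Also $i\ge q$, because $x^i$ occurs in $P_k$. Finally $\binom j{a-i}\ge\binom j{b-i}$ when $a\le b$ and $a+b\ge2i+j$.
\end{proof}

Let $f_p(y)=y+\dots+y^p$, $f=f_m$ and $\mu(y)=yf'(y)/f(y)$. On $(0,\infty)$ the function $\mu$ increases from $1$ to $m$. For $\lambda<\ell<k$ define $y_\ell$ by $\mu(y_\ell)=k/\ell$. Note that $y_\ell\le1$ if and only if $\ell\ge\kappa$. For $1\le u\le 2m$ let $\tau(u)=\min\{u-1,2m+1-u\}$, the number of compositions of $u$ into two parts.

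\begin{lem}\label{saddle}
For $\lambda<\ell<k$ we have $\rho_\ell\le f(y_\ell)$ and $f(y_\ell)w_{\ell-1}\le w_\ell$. In particular $\rho_\ell$ is nonincreasing in $\ell$.
\end{lem}

\begin{proof}
Put $y=y_\ell$, $\beta(u)=C_{k-u,\ell-1}$ and $\beta_0(u)=w_\ell y^u/f(y)$. On $[m]$ both functions have sum $w_\ell$ and first moment $kw_\ell/\ell$. So on $[m]$ their difference vanishes or changes sign at least twice. Since $\beta$ is log-concave and $\beta_0$ is geometric, in either case $\beta\le\beta_0$ outside $[m]$. Thus $w_{\ell-1}=\beta(0)\le w_\ell/f(y)$. As $\tau$ is linear on $[m]$, we also get
\[
w_{\ell+1}=\sum_u\tau(u)\beta(u)\le\sum_u\tau(u)\beta_0(u)=w_\ell f(y).\qedhere
\]
\end{proof}

Define
\[
\eta(y)=f(y)\,\frac{m-\mu(y)}{m(\mu(y)-1)},\qquad\eta^*(y)=f_{m-1}(y)\,\frac{m-\mu(y)}{m(\mu(y)-1)} .
\]
At $y=y_\ell$ the fraction equals $(\ell-\lambda)/(k-\ell)$, so
\begin{equation}\label{rho}
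\rho_\ell\le f(y_\ell)=\eta(y_\ell)\,\frac{k-\ell}{\ell-\lambda}.
\end{equation}
Set $\varepsilon=5/8$ if $m=2$, and $\varepsilon=1-1/m$ if $m\ge3$.

\begin{lem}\label{eta}
Let $\lambda<\ell<k$.
\begin{itemize}
\item[\rm(a)] Let $\vartheta\ge1-1/m$. If $\eta$ or $\eta^*$ is at most $\vartheta$ at $y_0$, then it is at most $\vartheta$ on $(0,y_0]$.
\item[\rm(b)] If $\ell\ge\kappa$, then $\eta(y_\ell)\le1$.
\item[\rm(c)] If $\ell\ge(k+\lambda)/2$, then $\eta(y_\ell)$ is at most $3/4$ for $m=2$, at most $0.73$ for $m=3$, and at most $1-1/m$ for $m\ge4$.
\item[\rm(d)] If $\ell\ge k+\lambda-\kappa$, then $\eta(y_\ell)\le\varepsilon$.
\end{itemize}
\end{lem}

\begin{proof}
The difference $\eta(y)-\vartheta$ has the sign of $f(y)\sum_{u=1}^m(m-u)y^u-\vartheta m\sum_{u=1}^m(u-1)y^u$, which equals
\begin{equation}\label{poly}
\sum_{u=2}^m(u-1)\Big(m-\frac u2-\vartheta m\Big)y^u+\sum_{u=m+1}^{2m-1}\binom{2m-u+1}2y^u .
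\end{equation}
The coefficients are nonpositive up to degree $m$ and nonnegative afterwards. The same holds for $\eta^*$. Dividing by $y^m$ gives (a), and (b) follows from $\eta(1)=1$.

In (c) we have $y_\ell\le1/2$, because $\mu(1/2)=2-m/(2^m-1)\ge2m/(m+1)$. For $m=2$ and $m=3$ use the formulas
\[
\eta(y)=\frac{1+y}2\qquad\text{and}\qquad\eta(y)=\frac{(1+y+y^2)(2+y)}{3+6y},
\]
respectively. For $m\ge4$ take $\vartheta=1-1/m$ and $y=1/2$ in \eqref{poly}. The first sum is at most $-5/16$. The second is $31/128$ for $m=4$, and at most $\binom m22^{-m}\le5/16$ for $m\ge5$.

For $m\ge4$, (d) follows from (c). For $m=2,3$ we have $\ell\ge5k/6$, so $y_\ell\le1/4$, and $\eta(1/4)$ equals $5/8$ and $21/32$ respectively.
\end{proof}

For $q\le\ell<k$, let $\PP_\ell$ and $\E_\ell$ refer to a uniformly random composition of $k$ into $\ell+1$ parts. Let $S$ be the sum of the first two parts, and let $\sigma_\ell=\PP_\ell(S\le m)$. Then $\E_\ell S=2k/(\ell+1)$. Merging two adjacent parts is inverse to splitting a part, so $\ell\sigma_\ell w_{\ell+1}=(k-\ell)w_\ell$. That is,
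\begin{equation}\label{merge}
\rho_\ell=\frac{k-\ell}{\ell\sigma_\ell}\ge\frac{k-\ell}\ell .
\end{equation}

\begin{lem}\label{slopes}
{\rm(a)} If $\kappa<b<k$, then $\displaystyle\rho_b-\rho_{b+1}\le\frac{(k-\kappa)\rho_b}{(k-b)(b+1-\kappa)}$.

{\rm(b)} Let $\max\{q,\kappa\}<a<k$, and define $\Xi$ by
\[
\frac1{\rho_a}-\frac1{\rho_{a-1}}=\frac{k\,\Xi}{(k-a)(k-a+1)} .
\]
If $a\ge k/2$, then $\Xi\ge\min\big\{1,\frac{(m-1)a\sigma_{a-1}}{ma-k}\big\}\ge1-\frac1m$. If $a<k/2$, then $\Xi\ge1-\frac1m-\frac{k-2a}{ma(a+1)}$.
\end{lem}

\begin{proof}
The probability $\PP_\ell(S=u)$ is proportional to $\tau(u)C_{k-u,\ell-1}$. Let $\ell\le k-2$. Log-concavity in $k$ and the identity $C_{j,\ell}=\sum_{i=1}^mC_{j-i,\ell-1}$ show that $\PP_{\ell+1}(S=u)/\PP_\ell(S=u)$ is nonincreasing in $u$, with values in $[0,\infty]$. We use the following consequence.

\smallskip
$(*)$ \emph{Suppose that $\psi(u)\ge0$ for $u\le u_0$ and $\psi(u)\le0$ for $u>u_0$. If $\PP_\ell(S\le u_0)>0$ and $\E_\ell\psi(S)=0$, then $\E_{\ell+1}\psi(S)\ge0$.}
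\smallskip

Indeed, let $L$ be the above ratio at the largest $u\le u_0$ with $\PP_\ell(S=u)>0$. Then $\E_{\ell+1}\psi(S)\ge L\,\E_\ell\psi(S)$, term by term.

(a) Equality holds for $b=k-1$, so let $b\le k-2$. Put $\zeta_\ell=\E_\ell(m+1-S)/\sigma_\ell$, which is positive for $\ell>\kappa$. Apply $(*)$ to $\psi(u)=m+1-u-\zeta_b\mathbf 1_{u\le m}$ with $u_0=m+1-\zeta_b$. This is allowed since $\zeta_b\le\E_b(m+1-S\mid S\le m)$, and it gives $\zeta_{b+1}\ge\zeta_b$. By \eqref{merge},
\[
\rho_\ell\,\frac{\ell-\kappa}{k-\ell}=\frac{\zeta_\ell}{m+1}\Big(1-\frac\kappa{\ell(\ell+1-\kappa)}\Big).
\]
So the left side does not decrease from $\ell=b$ to $\ell=b+1$, which is equivalent to (a).

(b) Write $\sigma=\sigma_{a-1}$ and $\beta(u)=C_{k-u,a-2}$. Since $(m+1)a\ge2k+1$, the centre of symmetry of $\beta$ is at most $m+1/2$. Hence $\E_{a-1}(S-2m\mathbf 1_{S>m})$, which is a positive multiple of
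\[
\sum_{u=2}^mu(u-1)\big(\beta(u)-\beta(2m+1-u)\big),
\]
is nonnegative. This says that $\sigma\ge1-\lambda/a$.

Let $h=\min\{\frac{1-\sigma}{k-a},\frac\sigma{ma-k}\}$. On $[2,2m]$ the function $\psi(u)=\mathbf 1_{u\le m}-\sigma+h(au/2-k)$ satisfies $(*)$ with $\ell=a-1$ and $u_0=m$. Thus $\sigma_a-\sigma\ge hk/(a+1)$. By \eqref{merge},
\[
\Xi=\sigma+\frac{a(k-a+1)}k(\sigma_a-\sigma)\ge\sigma+\frac{a(k-a+1)}{(a+1)(k-a)}\min\Big\{1-\sigma,\frac{\sigma(k-a)}{ma-k}\Big\}.
\]
If $a\ge k/2$, the factor before the minimum is at least $1$, and the claim follows. Otherwise this factor is less than $1$. The right side is then increasing in $\sigma$, and we substitute $\sigma=1-\lambda/a$.
\end{proof}

The next proposition is used in the pushing--pulling step.

\begin{prop}\label{crossing}
Let $M\ge k+q$ be an integer, let $0<\gamma<1$, and put
\[
\Delta_\ell=w_{\ell+1}+w_{M-\ell+1}-\gamma(w_\ell+w_{M-\ell}).
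\]
If $a\le M/2$ and $\Delta_a>0$, then $\Delta_\ell\ge0$ for all $\ell\le a$.
\end{prop}

\begin{proof}
The hypothesis forces $a<k$. So it suffices to show that $\Delta_a\ge0$ implies $\Delta_{a-1}\ge0$ whenever $a\le M/2$ and $a<k$. Let $b=M-a$. If $w_a\ge2w_{a-1}$, we are done, because $w_{b+1}\le w_{a-1}$ by Lemma \ref{pieces}. Assume $w_a<2w_{a-1}$. Then $a>q$ and $f(y_a)\le\rho_{a-1}<2\le f(1)$, so $a>\kappa$. If $b\ge k$, then $\Delta_a\ge0$ gives $\rho_{a-1}\ge\rho_a\ge\gamma$, and we are done again.

Let $b<k$, $d=1/\rho_a-1/\rho_{a-1}$ and $d'=\rho_b-\rho_{b+1}$. It is enough to show that
\[
(w_a+w_b)(w_a+w_{b+2})-(w_{a+1}+w_{b+1})(w_{a-1}+w_{b+1})
\]
is nonnegative. This expression equals
\[
w_aw_b(1-\rho_a\rho_b)\Big(1-\frac{\rho_b}{\rho_a}\Big)+w_ad\,(w_a\rho_a+w_b\rho_b)-w_bd'\rho_b(w_a+w_b).
\]
We have $\rho_a\ge\rho_b$ and $w_a\ge w_b$. Also $\rho_a\rho_b\le1$, by \eqref{rho}, Lemma \ref{eta}(b) and $a+b\ge k+\lambda$. So it remains to prove $d\ge d'$. Put
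\[
\Gamma=\frac{k(b+1-\kappa)}{(k-\kappa)(b+1-\lambda)}=1+\frac{2(b+1)-k-\lambda}{(m-1)(b+1-\lambda)} .
\]
This exceeds $1$ and increases with $b$. By Lemma \ref{slopes}(a), \eqref{rho} and $b-\lambda\ge k-a$,
\[
d'\le\frac{\eta(y_b)}\Gamma\cdot\frac k{(k-a)(k-a+1)} .
\]
We therefore need $\Xi\Gamma\ge\eta(y_b)$, where $\eta(y_b)$ is bounded by Lemma \ref{eta}(c).

\emph{Case 1: $m\ge4$.} We show that $\Xi\Gamma\ge1-1/m$. For $a\ge k/2$ this is Lemma \ref{slopes}(b). For $a<k/2$ put $x=(k-2a)/(m-1)$. Using $b\ge k+\lambda-a$ we get
\[
\Xi\Gamma\ge\Big(1-\frac1m\Big)\Big(1-\frac x{a(a+1)}\Big)\Big(1+\frac x{k-a+1}\Big).
\]
By \eqref{merge} and $\rho_{a-1}<2$ we have $k\le3a-4$. Hence $x+k-a+1\le3a-7\le a(a+1)$, and the last two factors have product at least $1$.

\emph{Case 2: $m=3$.} Here $a>\kappa=k/2$. If $b+1\ge17k/24$, then $\Xi\Gamma\ge\frac23\cdot\frac{10}9>0.73$. Otherwise $5k/8<a-1<a<17k/24$. Since $\mu(0.6)>8/5$, we have $\eta(y_{a-1})\le\eta(0.6)<7/9$. Now \eqref{rho} and \eqref{merge} give $\sigma_{a-1}\ge\frac97(1-\frac\lambda{a-1})\ge\frac35$. Thus $\Xi\ge\frac{34}{27}\cdot\frac35>0.73$.

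\emph{Case 3: $m=2$.} Here $w_\ell=\binom\ell{k-\ell}$, so $1/\rho_\ell=\frac{k+2}{k-\ell}+\frac k{\ell+1}-4$. As $a>2k/3$,
\[
\Xi=1+\frac2k-\frac{(k-a)(k-a+1)}{a(a+1)}\ge\frac34 .\qedhere
\]
\end{proof}

The generating set method would normally require $\rho_a\rho_b\le1$ for $a+b=n+t-2$. This can fail when $a<\kappa$. The following lemma provides a substitute.

\begin{lem}\label{outer}
Let $D\ge\lambda$ and $I\ge1$ be integers with $\phi=D+I<\kappa$. Let $c\in\{m-1,m-2\}$ with $c\ge1$, and let $Z$ be the number of compositions of $(c+1)I$ into $2I$ parts from $[c]$. Then at least one of the following holds:
\begin{itemize}
\item[\rm(a)] $\displaystyle f_{c+1}(y_\phi)\le\frac{k-\phi-(m-1-c)}{\varepsilon I}$;
\item[\rm(b)] $\displaystyle\binom\phi{2I}Z>\min\Big\{\binom{k+\phi-1}I,\ \phi\binom{k+\phi-2}{I-1}\Big\}$.
\end{itemize}
\end{lem}

\begin{proof}
The hypotheses give
\begin{equation}\label{basic}
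k\le m(\phi-I),\qquad(m-1)\phi>2mI,\qquad k-\phi>mI .
\end{equation}
If $I=1$, then $Z=c$ and $\phi\ge3$, with $\phi\ge4$ when $c=1$. So $\binom\phi2c>\phi$, and (b) holds. Let $I\ge2$.

\emph{Case 1: $c\ge5$.} The largest atom of an integer-valued random variable of variance $V$ is at least $(1+12V)^{-1/2}$. To see this, add an independent uniform variable on $[0,1]$, and use that a density bounded by $h$ has variance at least $1/(12h^2)$. Since $Z$ is the largest coefficient of $f_c^{2I}$, we get $Z\ge c^{2I-1}/\sqrt{2I}$.

Put $J=I-1$ and $L=m(\phi-I)+\phi-2\ge k+\phi-2$. For (b) it suffices to show
\[
\frac1\phi\binom\phi{2I}Z>\frac{L^J}{J!}\qquad\text{for all }\phi\ge2I+1 .
\]
Increasing $\phi$ by one multiplies the left side by $\phi/(\phi-2I+1)$. It multiplies the right side by at most $(1+\frac1{\phi-I})^J\le(\phi-I)/(\phi-2I+1)$. So we may take $\phi=2I+1$. Then $L\le(m+2)(J+2)$ and $m+2\le c+4\le c^2/e$. By Stirling's bound,
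\[
\frac{L^J}{J!}\le\frac{c^{2J}(1+2/J)^J}{\sqrt{2\pi J}}<\frac{c^{2J+1}}{\sqrt{2J+2}}\le Z .
\]
The strict inequality follows from $(1+2/J)^J<5\sqrt{\pi J/(J+1)}$. This is immediate for $J=1,2$, and for $J\ge3$ the right side exceeds $e^2$.

\emph{Case 2: $c\le4$.} We have $Z=\int_0^1|f_c(e^{2\pi i\theta})|^{2I}d\theta$. By H\"older's inequality $Z^{1/I}$ is at least its value at $I=2$, namely $\zeta=\sqrt{(2c^3+c)/3}$. Put $X=\phi/I$. Pairing factors and using the AM--GM inequality, we obtain
\[
I!\binom\phi{2I}Z\ge\Big(\frac{2\zeta\phi(\phi-2I+1)}{3I+1}\Big)^I,\qquad
I!\binom{k+\phi-1}I\le\Big((m+1)\phi-\big(m+\tfrac12\big)I\Big)^I .
\]
The quotient $(\phi-2I+1)/(3I+1)=((X-2)I+1)/(3I+1)$ is monotone in $I$ for fixed $X$. So (b) holds if
\begin{equation}\label{test}
2\zeta X\min\Big\{\frac{X-2}3,\frac{2X-3}7\Big\}>(m+1)X-m-\frac12 .
\end{equation}
There are eight pairs $(m,c)$. For each, the table lists a point $y_0$, an upper bound $h$, and a number $X_0\le m/(m-\mu(y_0))$. Here $h\ge\eta(y_0)$ if $c=m-1$, and $h\ge\eta^*(y_0)$ if $c=m-2$. The last two rows give the sides of \eqref{test} at $X_0$, the left side rounded down.
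\[
\begin{array}{c|cccc|cccc}
(m,c)&(2,1)&(3,2)&(4,3)&(5,4)&(3,1)&(4,2)&(5,3)&(6,4)\\\hline
y_0&2.2&1.5&1.3&1.2&3.2&1.8&1.4&1.25\\
h&1.6&1.39&1.31&1.25&1.1&1.1&1.1&1.1\\
X_0&6.4&4&3.3&3&8&4.8&3.6&3.2\\
\text{left}&17.9&13.0&12.4&13.2&29.7&21.9&16.7&16.9\\
\text{right}&16.7&12.5&12&12.5&28.5&19.5&16.1&15.9
\end{array}
\]
After division by $X$, the left side of \eqref{test} has slope at least $4\zeta/7$. For $X\ge X_0$ the right side has slope at most $(m+\frac12)/X_0^2<4\zeta/7$. Hence \eqref{test} holds for all $X\ge X_0$.

If $y_\phi>y_0$, then $m/X\le m-k/\phi<m-\mu(y_0)$. So $X>X_0$, and (b) holds. If $y_\phi\le y_0$, then Lemma \ref{eta}(a) gives $f_{c+1}(y_\phi)\le h(k-\phi)/I$. For $c=m-1$ this implies (a), since $h\le1/\varepsilon$. For $c=m-2$ it implies (a) because $k-\phi\ge2m+1$ and $1.1\le\frac m{m-1}\cdot\frac{2m}{2m+1}$ for $m\le6$.
\end{proof}

\begin{prop}\label{dichotomy}
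Let $t\ge2$, $n\ge k+q$, $a\le b<k$ and $a+b=n+t-2$. Then $\rho_a\rho_b\le1$ or $w_a>\binom a{t-1}w_{b+1}$.
\end{prop}

\begin{proof}
Put $D=n-k$, $j=k-b-1$ and $I=t-1+j$, so that $a=D+I>q$. If $a\ge\kappa$, then $\rho_a\rho_b\le1$ by \eqref{rho} and Lemma \ref{eta}(b). Let $a<\kappa$. Since $k-b\le I$ and $b-\lambda\ge k-a$, Lemma \ref{eta}(d) gives $\rho_b\le\varepsilon I/(k-a)$. Apply Lemma \ref{outer} with $\phi=a$ and $c=m-1$. In case (a) we get $\rho_a\rho_b\le1$.

Suppose (b) holds. The number $w_a$ is the coefficient of $x^{ma-k}$ in $(1+\dots+x^{m-1})^a$, and $mI\le ma-k<(m-1)a/2$. So $w_a$ is at least the coefficient of $x^{mI}$, which is at least $\binom a{2I}Z$. On the other hand $w_{b+1}\le\binom{k-1}j$. By Vandermonde's identity and $\binom a{t-1}\le a\binom{a-1}{t-2}$, the product $\binom a{t-1}\binom{k-1}j$ is at most each of the two terms of the minimum in (b).
\end{proof}

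\section{Proof of Theorem \ref{main}}\label{proof}

The cases $m=1$ and $t=1$ follow from Theorems \ref{AK} and \ref{LLCL} (the case $k=1$ is trivial). Replacing $m>k$ by $k$ changes nothing. So assume $t\ge2$ and $2\le m\le k$, and put $D=n-k\ge q$ and $M=n+t-2$.

Identify a multiset $A$ with the set of \emph{cells} $(i,j)$ such that $1\le j\le A_i$. We call $i$ the column and $j$ the row of the cell. Order the cells row by row, starting with $(1,1),\dots,(n,1),(1,2)$, and let $T_s$ consist of the first $s$ cells. The \emph{extent} of a $t$-intersecting family is the least $s$ such that $|A\cap B\cap T_s|\ge t$ for all members $A,B$.

For $i<i'$, a \emph{line} consists of all multisets with prescribed multiplicities outside $\{i,i'\}$ and a prescribed value of $A_i+A_{i'}$. Its points are indexed by $d=A_i-A_{i'}$, and we order them by increasing $|d-\frac12|$. The \emph{compression} for $i,i'$ replaces the part of a family on each line by the initial segment of the same size. This is the operation of \cite{FGV}. A family is \emph{compressed} if all compressions fix it.

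\begin{lem}\label{compress}
Every $t$-intersecting family can be transformed into a compressed $t$-intersecting family of the same size and no larger extent.
\end{lem}

\begin{proof}
Take points on two lines, with sums $p,p'$ and indices $d,d'$. They share $\frac12(p+p'-\max\{|p-p'|,|d-d'|\})$ cells in columns $i,i'$. For subsets of the two lines of sizes $a,b\ge1$, the maximum of $|d-d'|$ is at least $a+b-2$. For initial segments it is at most $a+b-1$, since these are centred at $0$ or $1$. Its parity is that of $p-p'$. So compression does not decrease the least intersection in these two columns.

The multiset $T_s$ is the first point of its own line, so the same applies to intersections with $T_s$. Within two columns, the size of a triple intersection is the least of the three pairwise sizes. Hence the condition $|A\cap B\cap T_s|\ge t$ is preserved. Every nontrivial compression decreases $\sum_A\sum_i(nA_i^2+2iA_i)$, so the process ends.
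\end{proof}

Among the largest $t$-intersecting families choose a compressed one, $\sA$, of least possible extent $s$. Put $T=T_s$. If $s=t$, then $\sA\subseteq\sF^{(m)}_{0,t}$, so assume $s>t$. Let $z=(i,j)$ be the last cell of $T$.

The \emph{trace} of a multiset $A$ is $A\cap T$. Let $\omega(G)$ be the number of members of $\binom{[n]_m}k$ with trace $G$. By maximality, membership in $\sA$ depends only on the trace. Two traces $G,H$ of members of $\sA$, possibly equal, are \emph{partners} if $|G\cap H|=t$ and $z\in G\cap H$. A \emph{boundary trace} is a trace that has a partner.

\begin{lem}\label{partners}
If $G,H$ are partners, then $G\cup H=T$, and so $|G|+|H|=s+t$.
\end{lem}

\begin{proof}
Let $A,B\in\sA$ have traces $G,H$. Suppose some column $i'$ contains a cell of $T\setminus(G\cup H)$. We may assume $B_{i'}\le A_{i'}$. Then $A_{i'}\le j-1$, with equality only if $i'<i$. Move the cells of $A$ in rows $j,\dots,A_i$ of column $i$ onto column $i'$. This either brings the two multiplicities closer together, or swaps them so that the larger one has the smaller index. The new multiset precedes $A$ on its line, so it belongs to $\sA$. But it shares only $t-1$ cells of $T$ with $B$.
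\end{proof}

Let $\sX$ be a set of boundary traces, no two of which are partners. Add to $\sA$ all multisets with trace $G-z$, where $G\in\sX$. None of them was in $\sA$, since $G$ has a partner. Then delete all members whose trace is a boundary trace outside $\sX$. The resulting family is $t$-intersecting and has extent less than $s$, so it is smaller than $\sA$. Therefore
\begin{equation}\label{exchange}
\sum_{G\in\sX}\omega(G-z)<\sum_{G\text{ boundary},\ G\notin\sX}\omega(G).
\end{equation}

\begin{lem}\label{onerow}
We have $s\le n$.
\end{lem}

\begin{proof}
Suppose $s>n$. Since $s\le2k-t<2n$, we have $z=(i,2)$. A column is \emph{full} in a trace $G$ if $G$ and $T$ agree in it. For a boundary trace $G$, let $\phi$ be the number of its full columns other than $i$, and let $\nu=n-1-\phi$ be the number of its non-full columns. Then $\phi\le|G|-2\le k-2$. By Lemma \ref{partners}, partners have disjoint sets of non-full columns, so also $\nu\le k-2$. Hence $D<\phi,\nu<k-1$.

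Let $\lambda',\kappa'$ be the values of $\lambda,\kappa$ for $k-1$ in place of $k$. Note that $\nu+\phi=k-1+D>2\kappa'$. Define
\[
\theta_\nu=\varepsilon_\nu\,\frac{\nu-D}{\phi-D},\qquad
\varepsilon_\nu=\begin{cases}\varepsilon&\text{if }\nu<\kappa',\\1/\varepsilon&\text{if }\phi<\kappa',\\1&\text{otherwise.}\end{cases}
\]
Thus $\theta_\nu\theta_{n-1-\nu}=1$.

\emph{Step 1: every boundary trace satisfies $\omega(G)\le\theta_\nu\,\omega(G-z)$.}

Each of the $\phi$ full columns has room for $m-1$ or $m-2$ cells outside $T$. Let $p_d$ be the coefficient of $x^d$ in the product of the corresponding $\phi$ polynomials $1+\dots+x^{m-1}$ or $1+\dots+x^{m-2}$. A multiset with trace $G-z$ puts $k-|G|+1\ge1$ further cells into these columns. Let $\delta$ be the number of places left empty. Then
\[
\omega(G-z)=p_\delta>0,\qquad\omega(G)=p_{\delta+1}+\dots+p_{\delta+m-1},\qquad\delta\ge m\phi-(k-1)>0 .
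\]
The ratios $p_{d+1}/p_d$ are nonincreasing in $d$. They do not decrease if a factor $1+\dots+x^{m-2}$ is replaced by $1+\dots+x^{m-1}$. Indeed, if $p'$ is the log-concave coefficient sequence of the other factors, the replacement multiplies $p_d=p'_d+\dots+p'_{d-m+2}$ by $1+p'_{d-m+1}/p_d$, which is nondecreasing in $d$. Consequently
\[
\frac{\omega(G)}{\omega(G-z)}\le Q:=\frac{C_{k-2,\phi}+\dots+C_{k-m,\phi}}{C_{k-1,\phi}}\le\frac{C_{k-1,\phi+1}}{C_{k-1,\phi}} .
\]
If $\phi\ge\kappa'$, then \eqref{rho} and Lemma \ref{eta}(b),(d), applied to $k-1$, give $Q\le\theta_\nu$.

Let $\phi<\kappa'$ and $I=\phi-D$. Then $\theta_\nu=(k-1-\phi)/(\varepsilon I)$, which is at least $m$ by \eqref{basic}. If $m=2$, then $Q=(k-1-\phi)/(2\phi-k+2)\le\theta_\nu$. So let $m\ge3$, and put $x=C_{k-1,\phi}/C_{k,\phi}$. Log-concavity gives $Q\le f_{m-1}(x)$, and Lemma \ref{saddle} gives $x(1+Q)=\rho_\phi\le f(y_\phi)$. Using the first inequality if $x\le y_\phi$, and the second otherwise, we get $Q\le f_{m-1}(y_\phi)$.

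Apply Lemma \ref{outer} with $c=m-2$. In case (a) we are done. Suppose that (b) holds and $\omega(G)>\theta_\nu\,\omega(G-z)$. As $\theta_\nu\ge m$, we have $p_{\delta+1}>p_\delta$. Since $\delta\ge mI$,
\[
\omega(G-z)\ge p_{(m-1)I}\ge\binom\phi{2I}Z>\binom{k+\phi-2}{I-1}.
\]
A multiset whose trace is a partner of $G$ has two cells in column $i$, and one in each of the $\nu$ non-full columns of $G$. Only $k-2-\nu=I-1$ cells remain, so there are at most $\binom{n+I-2}{I-1}=\binom{k+\phi-2}{I-1}$ such multisets. Delete them from $\sA$ and add all multisets with trace $G-z$. Since $|G|\ge s+t-k>t$, this gives a larger $t$-intersecting family, a contradiction.

\emph{Step 2: a random choice of $\sX$.}

Let $\pi_\nu=\theta_\nu/(1+\theta_\nu)$, so that $\pi_\nu+\pi_{n-1-\nu}=1$. For $D<\nu\le(n-1)/2$, the quantity
\[
\frac\nu{\pi_\nu}=\nu+\frac{\phi-D}{\varepsilon_\nu}+\frac{D(\phi-D)}{\varepsilon_\nu(\nu-D)}
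\]
is nonincreasing in $\nu$ and at least $n-1$. Hence $\xi_\nu=(n-1)\pi_\nu/\nu$ is nondecreasing and at most $1$ in this range, and it equals $1$ if $\nu=(n-1)/2$.

Choose $\xi\in[0,1]$ and a column $i'\ne i$ uniformly and independently. If $\xi\le\xi_{\min\{\nu,\phi\}}$, put $G$ into $\sX$ exactly when $i'$ is non-full in $G$. Otherwise put $G$ into $\sX$ exactly when $\nu>\phi$. Then $G\in\sX$ with probability $\pi_\nu$.

No two partners are chosen. This is clear if both are subject to the first rule. If $G$ is chosen by the second rule, a partner has at most $\phi<(n-1)/2$ non-full columns. By monotonicity it is then subject to the second rule too, and is rejected.

By Step 1, $\pi_\nu\,\omega(G-z)\ge(1-\pi_\nu)\,\omega(G)$ for every boundary trace. Taking expectations in \eqref{exchange} gives a contradiction.
\end{proof}

Traces are now subsets of $[s]$. With $N=n-s$, a trace of size $c$ has $\omega$-value
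\[
v_c=\sum_h\binom Nhw_{c+h}.
\]

\begin{lem}\label{middle}
We have $s=t+2r$ for some $r\ge1$, and $v_{t+r}>\gamma\,v_{t+r-1}$, where $\gamma=r/(t+r-1)$. Moreover $N\ge q$.
\end{lem}

\begin{proof}
Let $n_\alpha$ be the number of boundary traces of size $\alpha$. Consider $a<b$ with $a+b=s+t-2$ and $n_{a+1}>0$, and put $\Lambda=n_{b+1}/n_{a+1}$. By Lemma \ref{partners}, a partner of $G$ is determined by its intersection with $G$. Hence
\begin{equation}\label{ratio}
\binom b{t-1}^{-1}\le\Lambda\le\binom a{t-1}.
\end{equation}
Put $g_\ell=w_\ell-\Lambda w_{M+1-\ell}$. We claim that in $g_a,\dots,g_{a+N+1}$ no negative term precedes a positive term.

Let $a\le\ell\le a+N$ and $\ell'=M-\ell\ge b$. If $g_\ell<0$, then $\ell'<k$, and this inequality persists as $\ell$ grows. So it suffices to deduce $g_{\ell+1}\le0$ from $g_\ell\le0$ and $\ell'<k$. This is clear if $\ell\ge k$. Otherwise Proposition \ref{dichotomy} leaves three possibilities.
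\begin{itemize}
\item If $\rho_\ell\rho_{\ell'}\le1$, then $w_{\ell+1}\le w_\ell w_{\ell'}/w_{\ell'+1}\le\Lambda w_{\ell'}$.
\item If $w_{\ell'}>\binom{\ell'}{t-1}w_{\ell+1}$, then $w_{\ell+1}\le\Lambda w_{\ell'}$ by \eqref{ratio}.
\item If $w_\ell>\binom\ell{t-1}w_{\ell'+1}$, then $g_\ell>0$ by \eqref{ratio}, contrary to assumption.
\end{itemize}
This proves the claim. The property is preserved when a sequence is replaced by the sums of its adjacent terms. After $N$ such steps, the two remaining terms are $v_a-\Lambda v_{b+1}$ and $v_{a+1}-\Lambda v_b$. Therefore
\[
n_{a+1}v_a\ge n_{b+1}v_{b+1}\qquad\text{or}\qquad n_{b+1}v_b\ge n_{a+1}v_{a+1}.
\]
Accordingly, put into $\sX$ all boundary traces of size $a+1$, or all those of size $b+1$. These two sizes then contribute at least as much to the left side of \eqref{exchange} as to the right side. Do this for every such pair $a,b$.

By \eqref{exchange}, there must be boundary traces of size $(s+t)/2$. So $s=t+2r$, and their size is $t+r$. Choose $i'\in[s-1]$ uniformly, and add to $\sX$ the boundary traces of size $t+r$ that avoid $i'$. No two of them are partners, by Lemma \ref{partners}. Each is chosen with probability $r/(s-1)$, so \eqref{exchange} yields $rv_{t+r-1}<(t+r-1)v_{t+r}$.

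Finally, a term $x^h(1+x)^{h'}$ of Lemma \ref{pieces} contributes $\binom{h'+N}{c+N-h}$ to $v_c$. So some term satisfies $\binom{h'+N}p>\gamma\binom{h'+N}{p-1}$, where $p=n-r-h$. Since $2h+h'\le n$, we have $p>0$ and
\[
\gamma p<h'+N-p+1\le p-(t-1).
\]
Thus $p\ge t+r$, which means $N\ge h\ge q$.
\end{proof}

Since $N\ge1$, the coordinate $s+1$ exists. Put $u_c=\sum_h\binom{N-1}hw_{c+h}$. This is the number of $k$-multisets whose intersection with $[s+1]$ is a given $c$-set, and $v_c=u_c+u_{c+1}$.

\begin{lem}\label{pair}
Let $t\le c<c'$ with $c+c'=s+t-1$, and let $0<\gamma'\le\gamma$. Suppose that $\gamma'<\gamma$ or $c'=c+1$. Then $u_{c+1}+u_{c'+1}>\gamma'(u_c+u_{c'})$.
\end{lem}

\begin{proof}
The sequence $\Delta_\ell$ of Proposition \ref{crossing} is symmetric about $M/2$, and every term farther from the centre than a positive term is nonnegative. Both properties survive summing adjacent terms. After $N-1$ such steps, the terms are
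\[
u_{c+1}+u_{c'+1}-\gamma(u_c+u_{c'}),\qquad c+c'=s+t-1 .
\]
The central term, with $c'=c+1$, is $v_{t+r}-\gamma v_{t+r-1}>0$. Hence all terms are nonnegative. It remains to note that $u_c>0$. This holds because $c+N-1\ge q$ and $c<t+r\le k$, the last inequality coming from $v_{t+r}>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Give a family $\sG\subseteq2^{[s]}$ the weight $\sum_{G\in\sG}v_{|G|}$. The maximum weight of a $t$-intersecting $\sG$ is $|\sA|$. Among the families of this weight choose one with the most members. By the usual shifting we may take it left-shifted, that is, closed under replacing an element by a smaller one. It is also maximal under inclusion. If $\sG$ is invariant under all permutations of $[s]$, then its members have size at least $t+r$, and $|\sA|\le|\sF^{(m)}_{r,t}|$.

Otherwise let $\ell<s$ be largest such that $\sG$ is invariant under the permutations of $[\ell]$. For $1\le b\le\ell$ and $R\subseteq[s]\setminus[\ell+1]$, put
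\[
\sU(b,R)=\big\{B\cup R:B\in\tbinom{[\ell]}b\big\},\qquad
\sV(b,R)=\big\{B\cup\{\ell+1\}\cup R:B\in\tbinom{[\ell]}{b-1}\big\}.
\]
Each of these classes lies in $\sG$ or is disjoint from it. Let $\sR_b$ consist of those $R$ for which $\sU(b,R)\subseteq\sG$ and $\sV(b,R)\not\subseteq\sG$. As $\sG$ is left-shifted and $\ell$ is largest, some $\sR_b$ is nonempty.

Let $R\in\sR_b$ and $X\in\sV(b,R)$, and suppose $Y\in\sG$ satisfies $|X\cap Y|<t$. For each $h\in[\ell]\setminus X$, the set $X_h=X-(\ell+1)+h$ lies in $\sG$. It follows that $\ell+1\notin Y$, $[\ell]\subseteq X\cup Y$, $|X\cap Y|=t-1$ and $|X_h\cap Y|=t$. Replacing an element of $X_h\cap Y$ by $\ell+1$ in $Y$ therefore gives a set outside $\sG$. Write $Y\in\sU(b',R')$. Replacing $h$ shows that $R'\in\sR_{b'}$. Replacing an element of $R\cap R'$ would be a left shift, so there is no such element. Counting $X\cap Y$, we conclude that
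\begin{equation}\label{conflict}
|X\cap Y|=t-1,\qquad R'\in\sR_{b'},\qquad R\cap R'=\emptyset,\qquad b+b'=\ell+t .
\end{equation}
The same conclusion holds if instead $Y\in\sV(b',R')$ with $R'\in\sR_{b'}$ and $|X\cap Y|<t$. To see this, shift $\ell+1$ into $[\ell]$ in $Y$, which gives a member of $\sG$ and does not increase $|X\cap Y|$. Finally, by maximality, every $X$ as above does have some $Y\in\sG$ with $|X\cap Y|<t$.

\emph{Case 1: $\sR_b\ne\emptyset$ for some $b$ with $2b\ne\ell+t$.} Let $b'=\ell+t-b$, so that $\sR_{b'}\ne\emptyset$. By \eqref{conflict}, we may delete the classes $\sU(b',R')$ with $R'\in\sR_{b'}$ and add the classes $\sV(b,R)$ with $R\in\sR_b$. We may also do this with $b$ and $b'$ interchanged. Both weight and size of $\sV(b,R)$ are $b/(\ell-b+1)$ times those of $\sU(b,R)$, and
\[
\frac b{\ell-b+1}\cdot\frac{b'}{\ell-b'+1}=\frac{bb'}{(b-t+1)(b'-t+1)}>1 .
\]
So one of the two exchanges increases the weight, unless all classes involved have weight zero. In that event one of them increases the number of members. Both outcomes contradict the choice of $\sG$.

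\emph{Case 2: $\sR_b\ne\emptyset$ only for $2b=\ell+t$.} Write $\ell=t+2r'$ and $b=t+r'$, where $0\le r'<r$. The family $\sR_b$ is closed under complementation in $[s]\setminus[\ell+1]$. Indeed, if $R\in\sR_b$, then its complement $R^c$ contains a member of $\sR_b$ by \eqref{conflict}, so $\sU(b,R^c)\subseteq\sG$. Also $\sV(b,R^c)$ and $\sU(b,R)$ contain sets meeting in only $t-1$ elements, so $\sV(b,R^c)\not\subseteq\sG$.

Start from all multisets with trace in $\sG$. For every $R\in\sR_b$, delete those with trace in $\sU(b,R)$ that avoid $s+1$, and add those with trace in $\sV(b,R)$ that contain $s+1$. By \eqref{conflict} the new family is $t$-intersecting. Its size exceeds $|\sA|$ by
\[
\binom\ell{b-1}\sum_{R\in\sR_b}\big(u_{b+|R|+1}-\gamma'u_{b+|R|}\big),\qquad\gamma'=\frac{r'+1}{t+r'}\le\gamma .
\]
Pair $R$ with $R^c$, noting that $(b+|R|)+(b+|R^c|)=s+t-1$. If $\gamma'=\gamma$, then $\ell=s-2$, and $|R|$ and $|R^c|$ differ by one. So Lemma \ref{pair} shows that every pair contributes a positive amount. This contradicts the maximality of $|\sA|$.
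\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $m=\infty$, the number of $k$-multisets with a given support of size $\ell$ is $\binom{k-1}{k-\ell}$. So if $t+2r\le n$, then $\sF^{(\infty)}_{r,t}$ has the same size as the Frankl family with parameters $r,t$ in $\binom{[n+k-1]}k$. Since $n+k-1\ge2k$, the optimal $r$ in Theorem \ref{AK} can be taken with $t+2r\le k+1\le n$. Now apply Theorem \ref{main}.
\end{proof}

\begin{rem}\label{sharp}
Fix $t\ge1$ and $2\le m<\infty$, let $k\to\infty$, and take $n=k+q-t$. We show that for large $k$ no Frankl family is a largest $t$-intersecting family.

The proof of Lemma \ref{eta}(c) shows that $f(y)<1$ when $\mu(y)=2m/(m+1)$. By continuity and Lemma \ref{saddle}, there is a constant $\delta>0$ such that $\binom n{\ell+1}w_{\ell+1}\le(1-\delta)\binom n\ell w_\ell$ for all $\ell\ge(\frac12-2\delta)n$. Hence all but a proportion $o(1)$ of the $k$-multisets have support of size at most $(\frac12-\delta)n$. By Chebyshev's inequality, every $\sF^{(m)}_{r,t}$ with $r\ge q-t$ then contains a proportion $o(1)$ of all $k$-multisets. On the other hand, $\sF^{(m)}_{0,t}$ contains a proportion at least $\binom qt/\binom nt$, which is bounded away from zero.

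So a largest Frankl family has $r<q-t=n-k$. Choose a $k$-set $B\subseteq[n]$ that misses $r+1$ elements of $[t+2r]$. Then $B\notin\sF^{(m)}_{r,t}$. Every support has at least $q$ elements, so $B$ meets every $k$-multiset in at least $k+q-n=t$ elements. Thus $\sF^{(m)}_{r,t}\cup\{B\}$ is a larger $t$-intersecting family.
\end{rem}

\end{document}
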